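# The Mott boundary of lattice bosons with three-body on-site interactions at large filling, and gap closing in a superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field and numerical studies show that three-body on-site repulsion $W$ enlarges the Mott lobes of the Bose-Hubbard model. We prove the asymptotically exact form of this effect in every dimension. At large filling $n$, the thermodynamic charge gap divided by $tn$ approaches the gap of the quantum rotor model at coupling $[U+(n-1)W]/tn$. The gap is of order $tn$ above the line $U+(n-1)W=g_c\,tn$, where $g_c$ is the rotor critical coupling. Below this line it is at most of order $te^{-cn^{1/4}}$, with or without a superlattice. We also prove that, at every filling, the charge gap must close between neighbouring insulating phases of the superlattice.

---

The superfluid to Mott insulator (MI) transition of lattice bosons [1,2] is sensitive to multi-body interactions. Chen *et al.* [3] found in mean-field theory that three-body repulsion extends the insulating lobes. Singh *et al.* [4] confirmed this at fillings 2 and 3 with the density matrix renormalization group (DMRG), and extended it to superlattice-induced Mott insulators (SLMI). Ejima *et al.* [5] observed that the second lobe depends almost, but not exactly, on $U+W$ alone. Sowiński [6] noted that three-body repulsion stabilizes lobes of higher filling. For $W=0$, Danshita and Polkovnikov [7] followed the critical point numerically into the rotor regime.

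The passage from bosons to rotors is a standard formal step, but it does not control a gap in an infinite system. The rigorous results known to us concern small hopping [8] or the limit of infinite coordination number [9]. On the experimental side, multi-body energy shifts have been measured by collapse and revival and by photon-assisted tunneling [10].

In this paper we determine the gap at large filling, taking the thermodynamic limit first and making no expansion in the hopping. The model is that of Ref. [4],

$$H=-t\sum_{\langle x,y\rangle}(a_x^\dagger a_y+\mathrm{H.c.})+\sum_x\,[V(n_x)+\lambda_xn_x],\qquad V(m)=U\binom m2+W\binom m3 .\tag{1}$$

Here $t,U,W,\lambda\ge0$ and $U+W>0$. We set $\lambda_x=0$ on the even sublattice $\mathcal A$ of $\mathbb Z^d$ and $\lambda_x=\lambda$ on the odd sublattice $\mathcal B$. A *box* is a quotient $\Lambda=\mathbb Z^d/\Gamma$ with $\Gamma\subset\mathcal A$ of finite index. Its *width*, assumed to be at least 4, is the least $\ell^1$ norm of a nonzero vector of $\Gamma$.

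Let $E(N)$ be the ground-state energy. For $\rho\in\{\frac12,1,\frac32,\dots\}$ and $N=\rho|\Lambda|$, put

$$\mu^+=E(N+1)-E(N),\qquad \mu^-=E(N)-E(N-1),\qquad G_\Lambda=\mu^+-\mu^- .$$

We write $G_L$ for the cubic torus of even side $L$, and $\Delta=\lim_{L\to\infty}G_L$. The rotor model is

$$h_{\rm r}=\sum_x\Big(\frac g2k_x^2+\ell_xk_x\Big)-2\sum_{\langle x,y\rangle}\cos(\theta_x-\theta_y),\qquad k_x=-i\partial_{\theta_x},\tag{2}$$

with $\ell_x=0$ on $\mathcal A$ and $\ell_x=\ell$ on $\mathcal B$. Its limiting gap at total charge $\nu|\Lambda|$ is $\Delta_{\rm r}(g,\ell,\nu)$, and $\Delta_{\rm r}(g)=\Delta_{\rm r}(g,0,0)$. Both limits are shown below to exist.

**Theorem 1.** Let $\rho=n+\nu$ with $n$ an integer and $\nu\in\{0,\frac12\}$. Suppose that

$$g=\frac{U+(n-1)W}{tn},\qquad \ell=\frac{\lambda}{tn}$$

lie in fixed compact subsets of $(0,\infty)$ and $[0,\infty)$. For large $n$, uniformly in these parameters:

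(a) $\big|\Delta/tn-\Delta_{\rm r}(g,\ell,\nu)\big|\le Cn^{-1/(2d+1)}\ln^3n$.

(b) For each $\varepsilon\in(0,1]$, $\ \Delta/tn\le\Delta_{\rm r}(g+\varepsilon)+C_\varepsilon\exp(-c_\varepsilon n^{1/4})$.

Moreover $\Delta_{\rm r}$ is continuous, and $\Delta_{\rm r}(g)/g$ is nondecreasing. There is a finite $g_c$ with $\Delta_{\rm r}(g)=0$ for $g<g_c$ and $\Delta_{\rm r}(g)>0$ for $g>g_c$.

**Theorem 2.** Fix $\rho$. Consider a continuous path in $(t,U,W,\lambda)$ joining two gapped points with $t=0$, whose ground states have sublattice occupations $(n_A,n_B)$ and $(n_A',n_B')$. If $n_B-n_B'$ is odd, then $\Delta=0$ somewhere on the path.

We first develop a two-copy expansion and a finite-size estimate. In Lemmas 1–3 the constants $C,c$ depend only on $d$. We take $t>0$, since the estimates are immediate at $t=0$.

Take two copies $a,b$ of the system and let $s=n^a+n^b$. Because $V$ is cubic,

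$$V(n^a)+V(n^b)=V(s)-\gamma(s)\,a^\dagger b^\dagger ab,\qquad \gamma(s)=U+\tfrac W2(s-2).\tag{3}$$

The last term acts only when $s\ge2$, where $\gamma\ge0$.

Let $K=H-\mu\hat N$. For space-time points $X=(x,\tau_0)$ and $Y=(y,\tau_0+\tau)$, with time taken modulo $\beta$ and $0<\tau<\beta$, define

$$\mathcal G(X,Y)=\frac{\mathrm{Tr}\,e^{-(\beta-\tau)K}a_ye^{-\tau K}a_x^\dagger}{\mathrm{Tr}\,e^{-\beta K}},\qquad \chi(x,y)=\int_0^\beta\mathcal G\,d\tau .$$

The next lemma adapts the loop representations of quantum spins [11] and the Simon-Lieb inequality [12]. The change of basis in part (i) is like that of Ref. [13].

**Lemma 1.** (i) $E(N)$ is convex.

(ii) Let two copies have the same on-site terms and nonnegative, possibly asymmetric, amplitudes $t^a_{uv},t^b_{uv}$ for a hop $u\to v$. With $r=|t^a-t^b|$,

$$\mathcal G^a(X,Y)\le\mathcal G^b(X,Y)+\sum_{u,v}\int_0^\beta\! d\tau\;\mathcal G^b\big(X,(u,\tau)\big)\,r_{uv}\,\mathcal G^a\big((v,\tau),Y\big).\tag{4}$$

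*Proof.* (i) By continuity assume $U>0$. Write $a=(a_1+ia_2)/\sqrt2$ and $b=(a_1-ia_2)/\sqrt2$, so that $ab=(a_1^2+a_2^2)/2$. Consider $2N$ particles, an even number of them of type 2. This is the subspace symmetric under $a\leftrightarrow b$.

By (3), the two-copy Hamiltonian is irreducible there and has nonpositive off-diagonal elements in the occupation basis of $a_1,a_2$. Its ground state is therefore positive. It overlaps the nonnegative vector $(a_x^\dagger b_x^\dagger)^N|0\rangle$, so its energy is at least $2E(N)$. The symmetrized product of the ground states with $N+1$ and $N-1$ particles lies in the same subspace. Hence $E(N+1)+E(N-1)\ge2E(N)$.

(ii) Expand the two-copy trace in the hops and in the last term of (3). Represent particles by lines coloured $a$ or $b$, as follows.

- A creation operator starts a line. An annihilation operator chooses an existing line of its colour and ends it.
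- The pair term joins two incoming lines of opposite colours. It also starts two joined lines of opposite colours, each colouring having weight $\frac12$.
- The $s_x$ lines at site $x$ and time 0 are labelled and coloured freely. They are matched to the lines at time $\beta$ by a colour-preserving bijection, with weight $1/s_x!$.

The last rule reproduces the trace, because each pair $(n^a,n^b)$ arises from $s!/(n^a!\,n^b!)$ colourings and has $n^a!\,n^b!$ matchings. All weights are nonnegative, and only the hop amplitudes depend on the colours.

Orient $a$ lines forward in time and $b$ lines backward. Each connected component is then consistently oriented. Split each hop into a common part $\min(t^a,t^b)$ and a *marked* part $r$, available to one colour only.

A diagram for $\mathcal G^a(X,Y)$ contains one open path, from $X$ to $Y$. Follow it from $X$ and exchange its colours up to the first marked hop. If there is none, we obtain a diagram for $\mathcal G^b(X,Y)$.

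Otherwise the path enters a marked $a$ hop through its incoming line, or a marked $b$ hop through its outgoing line. In both cases the hop becomes $r_{uv}a_v^\dagger b_u$ and the source becomes $b_x^\dagger$. This is a diagram for the last term of (4). The map preserves weights. It is injective, because exchanging colours from $X$ up to the colour-changing hop inverts it. ∎

Put $\Theta=t+\lambda+U\rho+W\rho^2$ and $\Omega=\sqrt{t\Theta}$.

**Lemma 2.** If $\mu^-+\delta\le\mu\le\mu^+-\delta$ with $\delta>0$, then at $\beta=\infty$

$$\chi(x,y)\le\frac{C\Theta}{\delta^2}e^{-\kappa\,{\rm dist}(x,y)},\quad \kappa=\ln\Big(1+\frac{c\delta^2}{\Omega^2}\Big),\qquad \langle a_x^\dagger a_y\rangle^2\le C\Theta\,\chi(x,y).\tag{5}$$

*Proof.* By convexity, $K$ has a unique ground state, with $N$ particles. Shift its energy to zero. Then $K\ge\delta$ in the sectors $N\pm1$, and

$$\chi(x,y)=\langle a_yK^{-1}a_x^\dagger\rangle+\langle a_x^\dagger K^{-1}a_y\rangle .$$

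For a real unit vector $\phi$ and $A=\sum\phi_xa_x$, it follows that $\delta^2(\phi,\chi\phi)\le\langle[A,[K,A^\dagger]]\rangle$. The double commutator is at most

$$2dt+\max_x\big\langle2Un_x+\tfrac32Wn_x(n_x-1)+\lambda_x-\mu\big\rangle .$$

We have $\langle n_x\rangle\le2\rho$ and $\mu\ge E(1)\ge-2dt$. The trial state with all particles in the constant orbital gives $\langle V(n_x)\rangle\le C\rho\Theta$. Also $m(m-1)\le(\rho+2)^2+m(m-1)(m-2)/\rho$. The double commutator is thus at most $C\Theta$, and $\|\chi\|\le C\Theta/\delta^2$.

Now apply the Combes-Thomas idea [14] through (4). Take $t^b=t$ and $t^a_{uv}=te^{f(v)-f(u)}$, with $f=\kappa\,{\rm dist}(x_0,\cdot)$. The two copies are related by a similarity transformation, so $\chi^a(x,y)=e^{f(y)-f(x)}\chi(x,y)$. Integrating (4) gives $\chi^a\le\chi+\chi r\chi^a$ entrywise. Since $\|r\|\le2dt(e^\kappa-1)\le1/(2\|\chi\|)$, we get $\|\chi^a\|\le2\|\chi\|$. This proves the first bound.

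The function $\langle a_x^\dagger e^{-\tau K}a_y\rangle$ is nonnegative and its integral is at most $\chi(x,y)$. Its slope is at most $C\Theta$ in modulus, by the Cauchy-Schwarz inequality and the double commutator bound. This proves the second. ∎

**Lemma 3.** If $\Lambda,\Lambda'$ have width at least $L$ and at most $\mathcal V$ sites, and $L\ge C\ln(\rho\mathcal V)$, then

$$|G_\Lambda-G_{\Lambda'}|\le C\Omega\sqrt{\ln(\rho\mathcal V)/L}.\tag{6}$$

*Proof.* Let $\delta=C_1\Omega\sqrt{\ln(\rho\mathcal V)/L}$ with $C_1$ large, and take $\mu\in[\mu^-_\Lambda+\delta,\mu^+_\Lambda-\delta]$. Primes refer to $\Lambda'$.

Given $x\in\Lambda'$, identify the ball of radius $R=\lfloor L/2\rfloor-1$ around it with a ball of $\Lambda$, respecting the sublattices. Treat the remaining sites of each box as isolated sites of the other. The hopping matrices then differ only at distance at least $R$ from $x$. By (5), for large $\beta$,

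$$\eta:=\max_x\sum_{u,v}\chi(x,u)r_{uv}\le C\mathcal VL(\rho\mathcal V)^{-cC_1^2}\le\frac1{100\rho\mathcal V}.$$

Let $S$ and $S'$ be the largest row sums of $\chi$ and $\chi'$. Equation (4) gives $S'\le S+\eta S'$, so $S'$ stays bounded as $\beta\to\infty$.

If $K'$ had a degenerate ground state, convexity would give two adjacent ground-state sectors. Their positive ground states are connected by $a_x^\dagger$, so $\chi'(x,x)$ would grow like $\beta$. Hence $K'$ has a unique ground state, with some density $\rho'$.

Next use (4) in both directions as $Y$ approaches $X$ from below. Cauchy-Schwarz and convexity in $\tau$ give $\mathcal G'\le1+\max_x\langle n_x\rangle'$. Therefore $|\rho'-\rho|\le\eta(2\rho'+1)<1/\mathcal V$. Both $\rho|\Lambda'|$ and $\rho'|\Lambda'|$ are integers, so $\rho'=\rho$.

Thus $\mu\in[\mu^-_{\Lambda'},\mu^+_{\Lambda'}]$, and $G_{\Lambda'}\ge G_\Lambda-2\delta$. If no such $\mu$ exists, this inequality follows from $G_{\Lambda'}\ge0$. Now exchange the boxes. ∎

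Applying (6) to sides between $L$ and $2L$ and summing over doublings shows that $\Delta$ exists, and that for $L\ge C\ln(\rho L)$

$$|G_L-\Delta|\le C\Omega\sqrt{\ln(\rho L)/L}.\tag{7}$$

In particular $\Delta$ is continuous in $(t,U,W,\lambda)$.

We now turn to large filling. Constants may henceforth depend on the compact sets of Theorem 1, on which $\Omega\le Ctn$. Put $k_x=n_x-n$. Up to terms linear in $\hat N$, which cancel in the gap, $H/tn$ equals

$$h=\sum_x\Big[\frac g2k_x^2+\ell_xk_x+f(k_x)\Big]-\sum_{(x,y)}\alpha(k_x)\,\alpha(k_y+1)\,T_{xy}.\tag{8}$$

The last sum runs over ordered neighbours, $T_{xy}$ moves one unit from $x$ to $y$, and the amplitude is evaluated before the hop. Here

$$f(k)=\frac{Wk^3}{6tn},\qquad \alpha(k)=\sqrt{1+k/n},\qquad k\ge-n .$$

The rotor model has $f=0$ and $\alpha=1$. Define $h^{(R)}$ on all integer configurations by clamping the arguments of $f$ and $\alpha$ to $[-R,R]$. Let $e(q)$ denote a ground-state energy at $\sum k_x=q$. Gaps are taken at $q=\nu|\Lambda|$.

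**Lemma 4.** For large $n$, if $R\le n^{1/4}$ and $|\Lambda|\le e^{R/3}$, the gaps of $h$ and $h^{(R)}$ differ by at most $C|\Lambda|^{3/2}e^{-R/2}$.

*Proof.* We may assume $R$ is large. Consider either operator, with $|q|\le|\Lambda|$. We have $W/t\le gn/(n-1)$. Hence the on-site energy satisfies $v_x(k)\ge ck^2-C$, and it drops by at least $c|k|-C$ when $k$ moves one step toward zero. The hopping has norm at most $C|\Lambda|$. The positive ground state $\psi$ therefore obeys $\sum_x\langle k_x^2\rangle\le C|\Lambda|$.

Let $\psi_j$ be its component with $k_x=j$. Let $\mathcal T_x$ be the sum of the hopping terms at $x$, without the minus sign. The eigenvalue equation gives

$$(\psi_j,[h-e(q)]\psi_j)=(\psi_j,\mathcal T_x\psi)=:b_j\ge0 .$$

Replacing $j$ by $j\pm1$ in $\psi_j$ produces a trial vector, so

$$[e(q\pm1)-e(q)]\,\|\psi_j\|^2\le b_j+[v_x(j\pm1)-v_x(j)]\,\|\psi_j\|^2 .$$

Summing over $x$ and $|j|\le C$ shows that energies of adjacent sectors differ by at most $C$. A step toward zero then yields $(c|j|-C)\|\psi_j\|^2\le b_j$.

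Multiply this by $w(j)=e^{\min(|j|,M)}$ and sum over $j$ and $x$. To bound the right side, use three facts: the amplitudes are at most $1+(|k_x|+|k_y|+1)/n$; $2\psi(k)\psi(k')\le\psi(k)^2+\psi(k')^2$; and $w(k_x)|k_y|\le w(k_x)|k_x|+w(k_y)|k_y|$. The result is

$$(c-C/n)\sum_x\langle|k_x|w(k_x)\rangle\le C\sum_x\langle w(k_x)\rangle .$$

Letting $M\to\infty$ gives $\sum_x\langle e^{|k_x|}\rangle\le C|\Lambda|$.

Let $P$ project onto $\max_x|k_x|\le R$. Then

$$(P\psi,[h-e(q)]P\psi)\le C|\Lambda|\,\|\psi-P\psi\|\le C|\Lambda|^{3/2}e^{-R/2}.$$

Since $PhP=Ph^{(R)}P$, both energies lie within a constant times this distance of the lowest eigenvalue of the common restriction. ∎

Ordinary perturbation theory leaves an error polynomial in $1/n$. Part (b) needs more: the perturbation has to be absorbed into a small change of $g$. The next proof combines Ginibre's duplication [15], the lattice Gaussian inequality of Regev and Stephens-Davidowitz [16], and an Aizenman-Grimmett comparison of derivatives [17]. Stability of the planar XY model under weak dilution, which is related to Step 1, was obtained by Pei [18].

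Write $G^{\rm r}_\Lambda(g)$ for the rotor gap at $\ell=\nu=0$.

**Lemma 5.** For each $\varepsilon\in(0,1]$ there is $\zeta>0$ such that, if $|f|\le\eta$ and $|\ln\alpha|\le\eta$ with $0<\eta\le\zeta$, the gap of (8) on all integer configurations is at most

$$G_\Lambda^{\rm r}(g+\varepsilon)+C|\Lambda|e^{-\zeta/4\eta}.$$

*Proof.* Take $\beta$ to be an integer and cut time into unit intervals. A *cell* is a site together with an interval. A *link* is a bond together with an interval.

*Step 1: diluted rotors.* Consider a rotor system with $\ell=0$, charging constant $g'$, and hopping $J_e$ on each link $e$. Let $Z_{\rm r}(q)$ be its partition function at charge $q$, and $Y=Z_{\rm r}(1)/Z_{\rm r}(0)$.

Expand two copies $k,m$ in hops, and put $u=k+m$, $v=k-m$. Then $u\equiv v\pmod2$ at each site, and $k^2+m^2=(u^2+v^2)/2$. A hop of $k$ moves $u$ and $v$ across the bond in the same direction. A hop of $m$ moves them in opposite directions. Given the bonds and times of all hops, $u$ and $v$ thus choose their directions independently. Their weight has the form $\mathbf 1[u\equiv v]\,w(u)w(v)$.

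In the expression

$$Z_{\rm r}(0)^2\,\partial_eY=Z_{\rm r}(0)\,\partial_eZ_{\rm r}(1)-Z_{\rm r}(1)\,\partial_eZ_{\rm r}(0),$$

both $u$ and $v$ have charge 1. There is one extra hop in $e$, weighted by the product of the directions chosen by $u$ and $v$. The sum over $u,v$ is a sum of squares. Hence $Z_{\rm r}(0)^2\partial_eY$ is a power series in the couplings with nonnegative coefficients.

In particular $Y$ increases with each $J_e$. Letting $\beta\to\infty$ shows that the gap is nonincreasing in the hopping. By scaling, $G^{\rm r}_\Lambda(g)/g$ is nondecreasing.

Declare cells *defective* independently with probability $p\le\frac12$. Set $J_e=0$ on links touching a defective cell, and $J_e=J\le1$ elsewhere. Let $\Phi(p,J)$ be the mean of $Y$.

In the angle representation, $Z_{\rm r}(0)$ is a positive path integral. Lowering the $2d$ couplings at one cell therefore changes it by a factor at most $e^{4d}$. By positivity of the power series, this increases no $\partial_eY$ by more than a factor $e^{8d}$.

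Making an intact cell defective thus lowers $Y$ by at most $e^{8d}\sum_e\partial_eY$, summed over its active links. Each link touches two cells, so $-\partial_p\Phi\le4e^{8d}\,\partial_J\Phi$. Integrating,

$$\Phi(p,J)\ge\Phi(0,J-4e^{8d}p).\tag{9}$$

*Step 2: the perturbation as defects.* Up to a constant, the path weight of (8) is that of a rotor system with parameters $g,\ell$ and hopping $J_0=e^{-2\eta}$, multiplied by a factor $e^F$ for each cell. Here

$$F=\int[\eta-f(k_x)]\,d\tau+\sum_{\rm jumps}[\eta+\ln\alpha(j)],$$

where $j$ is the larger value of $k_x$ at the jump. If the cell contains $\mathsf n$ jumps, then $0\le F\le2\eta(1+\mathsf n)$. Hölder's inequality for traces gives

$$\mathbb E\,e^{\mathsf n}=\frac{\mathrm{Tr}\,e^{-(\beta-1)h}e^{-h+(e-1)\mathcal T_x}}{\mathrm{Tr}\,e^{-\beta h}}\le e^{(e-1)\|\mathcal T_x\|}\le C .$$

Replace $F$ by $\hat F=\min(F,\zeta)$, and call the resulting partition function $\hat Z(q)$. Jensen's inequality yields

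$$Z(q)\exp\!\big(-C\beta|\Lambda|e^{-\zeta/4\eta}\big)\le\hat Z(q)\le Z(q).\tag{10}$$

Write $e^{\hat F}=(1-p)+p(1+\varphi)$, with $0\le\varphi\le(e^\zeta-1)/p$. Call a cell defective when the second term is chosen. Then $\hat Z=\sum_DZ_D$, summed over defect sets $D$. If $\varphi\le1$, then given the path, cells are defective independently with probability at most $2p$.

*Step 3: a positive kernel.* Fix $D$. Take as second copy $m$ the diluted rotor system of Step 1, with $g'=g+\varepsilon_1$ and $J=J_0$. On links touching $D$ only $k$ hops. There we condition on the directions of the hops, as well as on their bonds and times.

The weight of $(u,v)$ is again $\mathbf 1[u\equiv v]\,w(u)w(v)$, now times one factor per cell. For an intact cell the factor is $\exp[-\frac{\varepsilon_1}8\int(u_x-v_x)^2d\tau]$, a positive semidefinite kernel.

In a defective cell $m_x$ is constant, and the path of $k_x$ is fixed by its initial value $k$. The factor is $e^{-\varepsilon_1m^2/2}[1+\varphi(k)]$, with $m=(u_x-v_x)/2$ and $k=(u_x+v_x)/2$. On each parity class, the Toeplitz matrix $e^{-\varepsilon_1m^2/2}$ has a strictly positive lower bound, by Poisson summation. The term with $\varphi$ is symmetric and has norm at most $\|\varphi\|_\infty\sum_me^{-\varepsilon_1m^2/2}$. This factor is therefore positive semidefinite when $\zeta$ is small in terms of $p$ and $\varepsilon_1$.

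By the Schur product theorem, the whole weight is a positive semidefinite kernel in $(u,v)$. If $k,m$ have charges $q,1$, then $u,v$ have charges $q+1,q-1$. Cauchy-Schwarz, applied to the kernel and then to the integral over hops, gives

$$[Z_D(q)Z_{\rm r}(1)]^2\le Z_D(q+1)Z_D(q-1)Z_{\rm r}(0)^2 .$$

Take square roots and sum over $D$, using Cauchy-Schwarz once more. Since $Y$ decreases as $D$ grows, Step 2 and (9) give

$$\hat Z(q)\,\Phi(0,J_1)\le[\hat Z(q+1)\hat Z(q-1)]^{1/2},\qquad J_1=J_0-8e^{8d}p .$$

Insert (10) and let $\beta\to\infty$. The gap of (8) is then at most

$$J_1\,G^{\rm r}_\Lambda\big((g+\varepsilon_1)/J_1\big)+C|\Lambda|e^{-\zeta/4\eta}.$$

Choose $p$ and $\varepsilon_1$, and then $\zeta$, so small that $(g+\varepsilon_1)/J_1\le g+\varepsilon$. The monotonicity in Step 1 completes the proof. ∎

*Proof of Theorem 1.* We have $\|h^{(R)}-h_{\rm r}\|\le C|\Lambda|R^3/n$. By Lemma 4 with $R=3\ln n$, the gaps of $h$ and $h_{\rm r}$ differ by at most $C|\Lambda|n^{-1}\ln^3n$ whenever $|\Lambda|\le n$.

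First take $W=0$ and $n=L^{d+1}$. Then (6) transfers to rotor tori with sides between $L$ and $2L$. Summing over doublings shows that $\Delta_{\rm r}$ exists and is continuous, with finite-size error at most $C\sqrt{\ln L/L}$.

For general parameters, combine this with (7) at $L\approx n^{2/(2d+1)}$. This proves (a).

For (b), take $R=n^{1/4}$, so that $h^{(R)}$ satisfies Lemma 5 with $\eta=Cn^{-1/4}$. Take $L\approx\exp(c_\varepsilon' n^{1/4})$ with $c_\varepsilon'$ small. The errors in Lemmas 4 and 5 and both finite-size errors are then at most $C_\varepsilon\exp(-c_\varepsilon n^{1/4})$.

Monotonicity was shown in Step 1. Finally, a sufficiently weak bounded finite-range perturbation of a gapped on-site Hamiltonian has a unique ground state and a volume-independent gap [19]. Applied to $h_{\rm r}/g$ with $\ell=0$, this gives $g_c<\infty$. ∎

For the optical lattice, Theorem 1 locates the large-filling Mott boundary at

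$$U+(n-1)W\simeq g_c\,tn .\tag{11}$$

On one side of it the gap is of order $tn$. On the other it is smaller than any power of $1/n$.

For $d=2$ the rotor ground state has long-range order at small $g$ [20]. This excludes a gap, by the double commutator bound, so $g_c>0$. Monotonicity in the couplings extends this to $d>2$. The numerical fits of Ref. [7] give $g_c\approx2.16$, $11.6$ and $20.1$ for $d=1,2,3$.

The form of (11) is already visible at small filling. The DMRG critical points of Ref. [4] give $[U_C+(n-1)W]/t=5.7$ and $5.6$ for $n=2$, and values between $8.6$ and $8.8$ for $n=3$. The approximate scaling seen in Ref. [5] becomes exact as $n\to\infty$.

Now hold $t,U,W$ fixed, with $W>0$ and $\lambda=0$, and let the integer filling grow. Then $g\to W/t$, and the theorem gives a sharp threshold:

$$W>g_ct:\quad\frac\Delta n\to t\,\Delta_{\rm r}(W/t)>0;\qquad\quad W<g_ct:\quad\Delta\le Cte^{-cn^{1/4}}.\tag{12}$$

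Above the threshold there are infinitely many Mott lobes, of linearly growing width, at one fixed hopping.

For the superlattice, integer shifts of the charges on each sublattice give $\Delta_{\rm r}(g,jg,\nu)=\Delta_{\rm r}(g)$ whenever $j\equiv2\nu\pmod2$. Every MI and SLMI lobe covered by Theorem 1 therefore has the same limiting gap at its centre, and the same threshold $g_c$. By (b), no other $\lambda$ gives a larger limiting gap.

It remains to treat the transitions between lobes. We use the sign of a twist operator, following Nakamura and Voit and Tasaki [21]. That inversion symmetry separates otherwise trivial phases was shown for chains in Ref. [22]. Here we assume only a charge gap, in any dimension and with unbounded occupations.

*Proof of Theorem 2.* Suppose $\Delta>0$ along the path. By continuity it is bounded below. For odd $M$, take the box $\mathbb Z/\mathcal N\mathbb Z$ with $\mathcal N=2M^{2d}$ and bonds of lengths $1,M,\dots,M^{d-1}$. It is the image of $\mathbb Z^d$ under $x\mapsto\sum_ix_iM^{i-1}$, and its width is at least $M$. By (6) and (7), its gap is bounded below along the path for large $M$. Thus (5) holds uniformly.

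Let $Q=\exp(2\pi i\sum_jjn_j/\mathcal N)$. The reflection $j\to-j$ shows that $\langle Q\rangle$ is real. It is continuous along the path, because the ground state is unique. Since $\mathcal N/2$ is odd, it equals $(-1)^{n_B}$ and $(-1)^{n_B'}$ at the ends. We show that it never vanishes.

Use the diagrams of Lemma 1 for two identical copies. Each loop has two colourings, of equal weight. For a loop $\omega$, let $j_i$ be the positions of its lines at time 0, with $\sigma_i=\pm1$ recording their colours. Then

$$|\langle Q\rangle|^2=\mathbb E\prod_\omega\cos\Big(\frac{2\pi}{\mathcal N}\sum_{i\in\omega}\sigma_ij_i\Big).$$

The expected number of loops with $\sum\sigma_i\ne0$ is at most $\langle(\hat N_a-\hat N_b)^2\rangle$, which vanishes as $\beta\to\infty$.

For any other loop, measure positions from one of its lines, apply Cauchy-Schwarz, and average over the chosen line. This bounds one minus its cosine by $2\pi^2\mathcal N^{-2}\sum_{i,i'\in\omega}|j_i-j_{i'}|^2$, with distances taken on the ring.

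For $x\ne y$, inserting $a_x^\dagger b_x\,b_y^\dagger a_y$ selects two lines on one loop and fixes that loop's colouring. The expected number of such pairs of lines is therefore $2\langle a_x^\dagger a_y\rangle^2$. Using $|x-y|\le M^{d-1}{\rm dist}(x,y)$ and (5),

$$1-|\langle Q\rangle|^2\le\frac{4\pi^2}{\mathcal N^2}\sum_{x,y}|x-y|^2\langle a_x^\dagger a_y\rangle^2\le\frac{C'M^{2d-2}}{\mathcal N},$$

where $C'$ depends on the path but not on $M$. The right side tends to zero, so $\langle Q\rangle$ cannot change sign. This is a contradiction. ∎

For $U>0$ and $t=0$, the lobes $(n_A,n_B)$ and $(n_A+1,n_B-1)$, with $n_A\ge n_B\ge1$, meet at

$$\lambda_0=(n_A-n_B+1)\,[U+(\rho-1)W].$$

By continuity of $\Delta$ and Theorem 2, for every small $t$ the gap vanishes at some $\lambda$, and this $\lambda$ can be chosen to tend to $\lambda_0$ as $t\to0$. For $\rho=2$ the first such value is $\lambda_0=U+W$, which is where Ref. [4] found the gap to close numerically.

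These results also refine the spectroscopic test proposed in Ref. [4]. The atomic-limit gap $U+(n-1)W$ grows with slope $W$ in the filling. Within model (1), the true asymptotic slope is $t\Delta_{\rm r}(W/t)$, and it vanishes for $W<g_ct$. Gap measurements in successive Mott shells can therefore be tested for a collapse of $\Delta/tn$ against $[U+(n-1)W]/tn$.

In conclusion, we have determined how three-body repulsion moves the Mott boundary at large filling in every dimension, and shown that neighbouring superlattice insulators are always separated by a gap closing. Three points remain open. Below (11) we prove a stretched-exponential bound on the gap, not its exact vanishing. For $d=1$ we rely on numerics for the positivity of $g_c$, although neither theorem needs it. Theorem 2 does not decide whether the gapless set between two lobes has positive width.

---

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

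[2] M. Greiner *et al.*, Nature **415**, 39 (2002).

[3] B.-L. Chen, X.-B. Huang, S.-P. Kou, and Y. Zhang, Phys. Rev. A **78**, 043603 (2008).

[4] M. Singh, A. Dhar, T. Mishra, R. V. Pai, and B. P. Das, Phys. Rev. A **85**, 051604 (2012).

[5] S. Ejima, F. Lange, H. Fehske, F. Gebhard, and K. zu Münster, arXiv:1310.4719.

[6] T. Sowiński, arXiv:1307.6852.

[7] I. Danshita and A. Polkovnikov, Phys. Rev. A **84**, 063637 (2011).

[8] R. Fernández, J. Fröhlich, and D. Ueltschi, arXiv:math-ph/0509060.

[9] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562; S. Farhat, M. Lemm, D. Périce, and S. Petrat, arXiv:2612.31448.

[10] S. Will *et al.*, Nature **465**, 197 (2010); R. Ma *et al.*, Phys. Rev. Lett. **107**, 095301 (2011).

[11] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

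[12] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980). For path switching in the XY model, see D. van Engelenburg and M. Lis, *ibid.* **399**, 85 (2023).

[13] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).

[14] J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[17] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[18] Y. R. Pei, arXiv:2609.14201.

[19] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[20] J. Wojtkiewicz, W. Pusz, and P. Stachura, Rep. Math. Phys. **77**, 183 (2016).

[21] M. Nakamura and J. Voit, Phys. Rev. B **65**, 153110 (2002); H. Tasaki, arXiv:1804.04337.

[22] Y. Fuji, F. Pollmann, and M. Oshikawa, Phys. Rev. Lett. **114**, 177204 (2015).
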